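\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\sat}{\operatorname{sat}^*}

\begin{document}
\title{\Large\textbf{A SHORT PROOF OF THE EXACT SATURATION NUMBER FOR THE DIAMOND}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why must a maximal family of subsets of $[n]$ with no induced diamond have at least $n+1$ sets? Ivan and Jaffe recently proved this sharp bound through a detailed structural analysis. We give a self-contained one-page proof, which shows that the characteristic vectors of such a family do not lie in a common affine hyperplane of $\mathbb R^n$. The method also determines the families of size exactly $n+1$.
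\end{abstract}

\section{Introduction}
Let $\mathcal P$ be a finite poset. An \textit{induced copy} of $\mathcal P$ in a family of sets is a subfamily which, ordered by inclusion, is isomorphic to $\mathcal P$. A family of subsets of $[n]=\{1,\dots,n\}$ is $\mathcal P$-\textit{saturated} if it is maximal subject to having no induced copy of $\mathcal P$. The least size of such a family is the \textit{induced saturation number} $\sat(n,\mathcal P)$.

The study of this parameter began with Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}. Much of the later work is guided by a conjecture of Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os.

\begin{conjecture}[\cite{keszegh}]\label{dichotomy}
For every finite poset $\mathcal P$, either $\sat(n,\mathcal P)$ is bounded, or $\sat(n,\mathcal P)\geq n+1$ for all $n$.
\end{conjecture}

Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} proved that an unbounded saturation number has order at least $\sqrt n$. For posets on at most four points, Ivan and Jaffe \cite{four} recently completed the proof that the growth is either bounded or linear.

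One of the hardest small cases has been the \textit{diamond} $\mathcal D_2$, which consists of two incomparable points, a point below both, and a point above both.
\begin{center}
\begin{tikzpicture}[scale=0.8]
\node[label=above:$D$] (t) at (0,1) {$\bullet$};
\node[label=left:$B$] (l) at (-1,0) {$\bullet$};
\node[label=right:$C$] (r) at (1,0) {$\bullet$};
\node[label=below:$A$] (b) at (0,-1) {$\bullet$};
\draw (t) -- (l) -- (b) -- (r) -- (t);
\node at (0,-2.5) {The diamond $(A;B,C;D)$.};
\end{tikzpicture}
\end{center}
A maximal chain gives $\sat(n,\mathcal D_2)\leq n+1$. Martin, Smith and Walker \cite{martin} proved a lower bound of $\sqrt n$, which Ivan \cite{minimal} raised to $(4-o(1))\sqrt n$. Ivan and Jaffe then obtained $(n+1)/5$ in \cite{linear}, and the exact value in \cite{exact}. Our purpose is to give a short proof of their theorem.

\begin{theorem}[\cite{exact}]\label{main}
For every positive integer $n$ we have $\sat(n,\mathcal D_2)=n+1$.
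\end{theorem}

The proof in \cite{exact}, the only earlier one that we know of, exhibits $n+1$ sets of the family. It produces them from a nested sequence of families of minimal sets and from the dual construction, and much of the effort goes into showing that they are distinct. We replace all of this counting by linear algebra. If the family has at most $n$ sets, then there is a non-zero weighting of $[n]$ under which all of them weigh the same. We apply saturation to two sets built from the signs of the weights, and find that all points of all minimal sets have weight zero. Every other point is the difference of two nested sets of the family, so it has weight zero too.

This last fact, Lemma~\ref{edge} below, is not new. It is \cite[Lemma 6]{exact} and originates in \cite{minimal}. We prove it in full, by a condensed form of the original argument. The device of replacing the bottom of a diamond by a minimal set also appears in \cite{minimal,exact}. Splitting a linear dependence into its positive and negative parts is familiar from Radon's theorem and from Lindstr\"om's theorem on equal unions and intersections \cite{lindstrom}. What is new here is the use of a weighting for this problem, and the two test sets in Claims~\ref{constant} and~\ref{points}.

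Section 2 contains two lemmas, and Section 3 proves Theorem~\ref{main}. No outside result is used. In Section 4, which is not needed for Theorem~\ref{main}, we find the extremal families.

We say that $(A;B,C;D)$ \textit{is a diamond} if $B$ and $C$ are incomparable, $A\subseteq B\cap C$ and $B\cup C\subseteq D$. The four sets are then automatically distinct, so these are exactly the induced copies of $\mathcal D_2$. We call $A$ the \textit{bottom}, $B$ and $C$ the \textit{middle sets}, and $D$ the \textit{top}.

\section{Setup and preliminary lemmas}
Fix a diamond-saturated family $\F$ of subsets of $[n]$, and call its sets \textit{members}. The words `minimal' and `maximal' refer to inclusion. By saturation, every non-member forms a diamond with three members. In particular, $\F$ is not empty.

\begin{lemma}\label{position}
Suppose that $X\notin\F$ forms a diamond with three members. Then $X$ is the bottom if and only if it contains no member, and $X$ is the top if and only if it is contained in no member.
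\end{lemma}
\begin{proof}
If $X$ is not the bottom, then it contains the bottom, which is a member. If $X$ is the bottom and contains a member, then replacing $X$ by that member gives a diamond in $\F$, which is impossible. The second statement is symmetric.
\end{proof}

Note also that if the bottom of a diamond is a member, then we may replace it by a minimal member contained in it.

\begin{lemma}[\cite{minimal,exact}]\label{edge}
Let $A$ be a minimal member, and suppose that $i\in[n]$ lies in no minimal member. Then there is a member $S\supseteq A$ such that $i\notin S$ and $S\cup\{i\}\in\F$.
\end{lemma}
\begin{proof}
First, $A\cup\{i\}$ is contained in a member. Otherwise, by Lemma~\ref{position}, it is the top of a diamond whose bottom is a minimal member. This bottom avoids $i$, so it equals $A$. But no set lies strictly between $A$ and $A\cup\{i\}$.

We may therefore choose a member $S\supseteq A$ that is maximal subject to the conditions that $i\notin S$ and that $S\cup\{i\}$ is contained in a member. Suppose that $S\cup\{i\}\notin\F$. By Lemma~\ref{position} there is a diamond $(B;S\cup\{i\},C;D)$ with $B,C,D\in\F$ and $B$ minimal. Then $i\notin B$, so $B\subseteq S$. Since $(B;S,C;D)$ is not a diamond, $C$ is comparable to $S$. As $C$ is incomparable to $S\cup\{i\}$, this forces $S\subsetneq C$ and $i\notin C$. But $C\cup\{i\}\subseteq D$, contradicting the choice of $S$.
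\end{proof}

\section{Proof of the main result}
For $w:[n]\to\mathbb R$ and $X\subseteq[n]$, the \textit{weight} of $X$ is $w(X)=\sum_{i\in X}w(i)$.

\begin{proof}[Proof of Theorem~\ref{main}]
A maximal chain contains no diamond, while any set $X$ outside it forms one with $\emptyset$, $[n]$ and the set of size $|X|$ in the chain. Hence $\sat(n,\mathcal D_2)\leq n+1$.

Now let $\F$ be any diamond-saturated family, and consider the system
\begin{equation}\label{system}
w(F)=c\qquad\text{for all }F\in\F.
\end{equation}
It consists of $|\F|$ homogeneous linear equations in the $n+1$ real unknowns $w(1),\dots,w(n),c$. To prove that $|\F|\geq n+1$, it is enough to show that every solution $(w,c)$ is zero.

\begin{claim}\label{constant}
We have $c=0$.
\end{claim}
\begin{proof}
If not, we may change signs so that $c>0$. Then the set $X=\{i:w(i)\leq0\}$ contains no member, so by Lemma~\ref{position} there is a diamond $(X;B,C;D)$ with $B,C,D\in\F$. The set $D\setminus B$ is non-empty and disjoint from $X$. Hence $w(D)>w(B)$, contradicting \eqref{system}.
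\end{proof}

\begin{claim}\label{points}
If $A$ is a minimal member, then $w(i)=0$ for all $i\in A$.
\end{claim}
\begin{proof}
Changing signs if necessary, assume that $w([n])\geq0$. Let
$$P=\{i:w(i)>0\},\qquad N=\{i:w(i)<0\},\qquad X=(A\cup P)\setminus N.$$

Suppose that $X$ contains no member. Then there is a diamond $(X;B,C;D)$ with $B,C,D\in\F$. Since $w(B)=0$, the set $[n]\setminus B$ has non-negative weight. It avoids $P$, so it also avoids $N$. Thus $B\supseteq X\cup N\supseteq A$, and in the same way $C\supseteq A$. This makes $(A;B,C;D)$ a diamond in $\F$, a contradiction.

Hence $X$ contains a minimal member $F$. Since $F$ avoids $N$ and $w(F)=0$, it also avoids $P$. Thus $F\subseteq A\setminus(P\cup N)$. By the minimality of $A$ we have $F=A$, so $A$ avoids $P\cup N$.
\end{proof}

Finally, if $i$ lies in no minimal member, then Lemma~\ref{edge} gives members $S$ and $S\cup\{i\}$ with $i\notin S$, so $w(i)=w(S\cup\{i\})-w(S)=0$. Therefore $w=0$ and $c=0$, as required.
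\end{proof}

\section{Concluding remarks}
Ivan and Jaffe conjectured that there are only three kinds of extremal family \cite[Conjecture 21, first part]{exact}. This follows from the same argument if we leave the weights of two members free.

\begin{proposition}
A diamond-saturated family $\F$ of size $n+1$ is a maximal chain, the family of all sets of size at most $1$, or the family of all sets of size at least $n-1$.
\end{proposition}
\begin{proof}
Suppose first that $\emptyset,[n]\notin\F$, so that $n\geq2$. Let $W$ be the set of points that lie in no minimal member. It contains no member, so there is a diamond $(W;B,C;R)$ with $B,C,R\in\F$, and we may take $R$ to be a maximal member. Pick $x\notin R$.

Some non-minimal member contains $x$. Indeed, if $\{x\}\notin\F$, take the top of a diamond whose bottom is $\{x\}$ and whose other sets are members. If $\{x\}\in\F$, pick $y\neq x$ and take a member containing $\{x,y\}$. One exists by Lemma~\ref{position}, because a diamond with top $\{x,y\}$ has bottom $\emptyset\notin\F$. Hence $x$ lies in a maximal member $R'$ that is not minimal.

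Choose a non-zero $w:[n]\to\mathbb R$ giving weight zero to the $n-1$ members other than $R$ and $R'$. The proof of Claim~\ref{points} uses the equation $w(F)=0$ only for minimal members and for middle sets of a diamond whose top is a member. Neither $R$ nor $R'$ is of either kind, so $w$ vanishes outside $W$.

Since $x\notin W$, some minimal member $A$ contains $x$. For $i\in W$, Lemma~\ref{edge} gives members $S\subsetneq S\cup\{i\}$ containing $A$. Neither is $R$, as both contain $x$, and $S\neq R'$, as $S$ is not maximal. Thus $w(i)\in\{0,w(R')\}$. So the points of non-zero weight all have the same weight and all lie in $W\subseteq B$, giving $w(B)\neq0$. This is a contradiction, as $B$ is not maximal.

Taking complements if necessary, we may now assume that $\emptyset\in\F$. For each $i\in[n]$, Lemma~\ref{edge} gives a member $T_i\ni i$ with $T_i\setminus\{i\}\in\F$. These sets are distinct, since $T_i=T_j$ with $i\neq j$ would give the diamond $(\emptyset;T_i\setminus\{i\},T_i\setminus\{j\};T_i)$. Hence $\F=\{\emptyset,T_1,\dots,T_n\}$. Every member containing $i$ contains $T_i$. This follows by induction on size, because if $i\in T_j$ and $j\neq i$, then $T_j\setminus\{j\}$ is a smaller member containing $i$.

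If $\F$ is a chain, we are done. Otherwise, let $T_i$ and $T_j$ be any two incomparable members. No member contains $\{i,j\}$, as it would form a diamond with $\emptyset$, $T_i$ and $T_j$. By Lemma~\ref{position}, $\{i,j\}$ is the top of a diamond whose middle sets are members, so $T_i=\{i\}$ and $T_j=\{j\}$. Thus only singletons can be incomparable in $\F$. A member of size at least $2$ would therefore contain both $T_i$ and $T_j$, which we have just ruled out. So $\F$ consists of all sets of size at most $1$.
\end{proof}

The second part of that conjecture asserts that $|\F|\geq 2n-O(1)$ whenever $\emptyset,[n]\notin\F$. We do not settle it here.

Our proof of Theorem~\ref{main} shows that the characteristic vectors of every diamond-saturated family affinely span $\mathbb R^n$. We do not know how far this extends. A positive answer to the following question would imply Conjecture~\ref{dichotomy}.

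\begin{question}
Suppose that $\sat(n,\mathcal P)$ is unbounded. Must the characteristic vectors of every $\mathcal P$-saturated family of subsets of $[n]$ affinely span $\mathbb R^n$?
\end{question}

\begin{thebibliography}{9}
\bibitem{ferrara} M.~Ferrara, B.~Kay, L.~Kramer, R.~R.~Martin, B.~Reiniger, H.~C.~Smith and E.~Sullivan, \emph{The saturation number of induced subposets of the Boolean lattice}, Discrete Math. \textbf{340} (2017), 2479--2487.
\bibitem{freschi} A.~Freschi, S.~Piga, M.~Sharifzadeh and A.~Treglown, \emph{The induced saturation problem for posets}, Combinatorial Theory \textbf{3} (2023); arXiv:2207.03974.
\bibitem{minimal} M.-R.~Ivan, \emph{Minimal diamond-saturated families}, arXiv:2110.01118 (2021).
\bibitem{linear} M.-R.~Ivan and S.~Jaffe, \emph{The saturation number for the diamond is linear}, arXiv:2507.05122 (2025).
\bibitem{exact} M.-R.~Ivan and S.~Jaffe, \emph{The exact saturation number for the diamond}, arXiv:2604.06521 (2026).
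\bibitem{four} M.-R.~Ivan and S.~Jaffe, \emph{The bounded-linear dichotomy holds for all 4 point posets}, arXiv:2610.06527 (2026).
\bibitem{keszegh} B.~Keszegh, N.~Lemons, R.~R.~Martin, D.~P\'alv\"olgyi and B.~Patk\'os, \emph{Induced and non-induced poset saturation problems}, J. Combin. Theory Ser. A \textbf{184} (2021), 105497.
\bibitem{lindstrom} B.~Lindstr\"om, \emph{Another theorem on families of sets}, Ars Combin. \textbf{35} (1993), 123--124.
\bibitem{martin} R.~R.~Martin, H.~C.~Smith and S.~Walker, \emph{Improved bounds for induced poset saturation}, Electron. J. Combin. \textbf{27} (2020), Paper 2.31.
\end{thebibliography}
\end{document}
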